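\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title{Negative hopping magnetoresistance in a fluctuating random potential: the 7/3 law in two dimensions and bounds in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear negative magnetoresistance of hopping semiconductors without replacing the background random potential by its average. For directed tunneling in a short-range potential, the slope of the magnetoresistance is shown to equal $2\pi$ times the density of sign changes of the tunneling amplitude under a fictitious transverse force. We evaluate it in the three-site approximation. In 2D with a white-noise potential we prove that the slope grows with the hopping length as $r_h^{7/3}$, both with and without a Coulomb gap. The averaged potential gives $r_h^2$ and $r_h^{5/2}$, respectively. In 3D the slope lies between $r_h^{9/4}$ and $r_h^{5/2}$. For a strong enough potential this holds in the Coulomb gap regime too, where the averaged potential gives $r_h$. Thus the random potential changes the temperature exponents of the effect, and in the Coulomb gap regime it enhances the effect.
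\end{abstract}

\maketitle

\section{Introduction}

The weak-field magnetoresistance in variable range hopping has two orbital sources. Shrinkage of the localized wave functions gives a positive term, quadratic in the field $H$ \cite{Book}. Interference of tunneling paths, introduced by Nguyen, Spivak and Shklovskii \cite{NSS,SS}, gives a negative magnetoresistance (NMR). It is linear in $H$ because the logarithmic average over hops is sensitive to amplitudes that nearly vanish. When scatterers are rare, it is enough to keep one intermediate center per hop \cite{Schirmacher,Raikh}. The slope of the NMR is then a power of the hopping length $r_h$, and this power fixes its temperature dependence.

Agrinskaya, Kozub, Shumilin and Sobko \cite{AKSS} added the random potential of background impurities to this three-site picture. They solved the radial equation semiclassically, averaged the exponent over the potential, and obtained the preexponential factor of a short-range center. Their slope is proportional to $r_h^{5/2}$ for the Mott law. In the Coulomb gap regime it is proportional to $r_h^2$ in 2D and to $r_h$ in 3D. The last result makes the resistance minimum shallower on cooling. They also treated the spins of acceptor states, and the role of free and frozen spins was later analyzed in Ref.~\cite{SK}.

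Averaging the exponent discards the fact that the tunneling path adjusts itself to the potential, as a directed polymer does \cite{Kardar}. For hops with many scatterers, polymer scaling arguments and numerical work give a power-law dependence of the localization length on the field \cite{GGM,IS}. Rare negative scatterers in a positive disordered background were considered in Refs.~\cite{KH,BLS}, where the main question was the stability of the sign of the amplitude. We are not aware of a calculation of the three-site slope in such a background.

Below we give this calculation, with no expansion in the random potential. We first obtain an exact expression for the slope, together with a bound on the magnetoresistance that holds at every field and for any number of scatterers. In the three-site approximation the exponents $5/2$, $2$ and $1$ of Ref.~\cite{AKSS} turn out to be those of zero potential. We then prove that in 3D the exponent lies between $9/4$ and $5/2$; in the presence of a Coulomb gap this requires a strong potential. Our main result is that in 2D, for a white-noise potential, the exponent is exactly $7/3$ for both hopping laws.

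\section{Tunneling amplitude in a random potential}

Consider a hop in dimension $d=2$ or $3$, with the field perpendicular to it. Lengths are measured in units of the localization length $a$. The coordinate along the hop is $s\in[0,t]$, where $t=r_h/a$. The transverse coordinate is $\bx$, and $x$ is its component normal to the field. Let $E_B=\hbar^2/2m^*a^2$ be the binding energy and $U\ll E_B$ the random potential. Substituting $\Psi=e^{-s}\mathcal Z$ in the Schr\"odinger equation and neglecting backward motion, as usual \cite{SS,IS}, we have
\begin{equation}\label{parax}
\partial_s\mathcal Z=\tfrac12\nabla_{\bx}^2\mathcal Z+(ibx-V)\mathcal Z,\qquad V=\frac{U}{2E_B},\qquad b=\frac{eHa^2}{\hbar c}.
\end{equation}
We take $V$ to be Gaussian, with zero mean and a short correlation length along the hop:
\begin{equation}\label{corr}
\E\,V(s,\bx)V(s',\bx')=\delta(s-s')\,\mathcal C(\bx-\bx').
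\end{equation}
Here and below $\E$ is the disorder average.

The free propagator of Eq.~(\ref{parax}) is $(2\pi t)^{-(d-1)/2}$, which is the preexponential factor of Ref.~\cite{AKSS}. After this factor is removed, the direct amplitude is $Z(ib)$, where
\begin{equation}\label{Z}
Z(F)=\Big\langle \exp\Big(F\Phi-\int_0^tV(s,\bX_s)\,ds\Big)\Big\rangle_0,\qquad \Phi=\int_0^tX_s\,ds .
\end{equation}
The average $\langle\cdot\rangle_0$ is over Brownian paths with $\bX_0=\bX_t=0$. The $x$ component of the path is $X_s$, so $\Phi$ is the oriented area under it. A real $F$ acts as a transverse force. We write $w_F(s,\bx)$ for the normalized density of $\bX_s$ with the weights (\ref{Z}). At $F=0$ we omit the index and denote the path average by $\langle\cdot\rangle$. A prime marks a second, independent path in the same potential.

An intermediate center at $(s_j,\bx_j)$, with energy $\varepsilon_j$ counted from the Fermi level, adds the paths that pass through it. The total amplitude is
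\begin{equation}\label{J}
J(F)=Z(F)\Big[1+\sum_j\frac{\Gamma}{\varepsilon_j}\,w_F(s_j,\bx_j)+\dots\Big],
\end{equation}
where the dots stand for multiple scattering. The energy $\Gamma>0$ contains the normalization of the bound state and does not depend on $t$. The centers are placed independently of each other and of $V$, with the density of states
\begin{equation}\label{dos}
g(\varepsilon)=g_0\min\{1,|\varepsilon/E_C|^{d-1}\}.
\end{equation}
Here $E_C$ is the width of the Coulomb gap, and $g\equiv g_0$ in the Mott case. The band is taken to be much wider than the relevant energies $\Gamma w$. Logarithmic averaging \cite{SS} gives
\begin{equation}
\ln\frac{R(H)}{R(0)}=-\E\ln\left|\frac{J(ib)}{J(0)}\right|^2 .
\end{equation}

We shall repeatedly use the statistical tilt symmetry \cite{Schulz,HF}. For free paths,
\begin{equation}
\sigma^2\equiv\langle X_s^2\rangle_0=\frac{s(t-s)}{t},\qquad
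q\equiv\langle X_s\Phi\rangle_0=\frac{t\sigma^2}{2},\qquad
A\equiv\langle\Phi^2\rangle_0=\frac{t^3}{12}.
\end{equation}
Let $Y$ be $X_s$ or $\Phi$, and let $\theta$ be real. An extra weight $e^{\theta Y}$ shifts the free path at each point $s'$ by $\theta\langle X_{s'}Y\rangle_0$ and multiplies the normalization by $\exp(\theta^2\langle Y^2\rangle_0/2)$. Such a shift changes neither the law (\ref{corr}) of the potential nor that of the centers. For $Y=\Phi$ we therefore have, as equalities in law of functions of $F$,
\begin{equation}\label{tilt}
J(F+\theta)\doteq e^{A(\theta F+\theta^2/2)}J(F),\qquad
w_{F+\theta}(s,x)\doteq w_F(s,x-\theta q).
\end{equation}
Similarly, $\E\ln\langle e^{\theta Y}\rangle=\theta^2\langle Y^2\rangle_0/2$. The second derivative of $\ln\langle e^{\theta Y}\rangle$ is the variance of $Y$ with the extra weight, and its law does not depend on $\theta$. This gives the known sum rules
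\begin{equation}\label{sum}
\E\big\langle(X_s-\langle X_s\rangle)^2\big\rangle=\sigma^2,\qquad
\E\big\langle(\Phi-\langle\Phi\rangle)^2\big\rangle=A .
\end{equation}

Let us now continue the symmetry to complex $F$. The amplitude $J(F)$ is entire and is real on the real axis. We assume that the logarithmic average exists, in the sense that $\E\ln|J(0)|$ and $\E\max_{|F|\le r}\ln(1+|J(F)|)$ are finite. Then $\E\ln|J(F)|^2$ is subharmonic, and its Laplacian is $4\pi$ times the mean density of zeros of $J$. By Eq.~(\ref{tilt}), the function
\[
N=\E\ln|J(F)/J(0)|^2-A\,\mathrm{Re}\,F^2
\]
depends only on $b=\mathrm{Im}\,F$. It is also subharmonic, and therefore convex in $b$. (A similar argument is used for quasiperiodic operators \cite{Avila}.) Moreover, $N$ is even and $N(0)=0$. The jump of $N'$ at $b=0$ equals $4\pi\rho$, where $\rho$ is the mean number of real zeros of $J$ per unit interval of $F$. Thus
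\begin{equation}\label{exact}
\ln\frac{R(H)}{R(0)}=\frac{t^3b^2}{12}-N(b),\qquad N(b)\ge K|b|,\qquad K\equiv N'(0+)=2\pi\rho .
\end{equation}
This holds for any strength of $V$, any number of scatterers and any $b$ within Eq.~(\ref{parax}). It identifies the slope $K$ of the NMR. Taking $b=6K/t^3$, we also see that the resistance minimum obeys
\begin{equation}\label{depth}
\ln\frac{R(0)}{R_{\min}}\ge\frac{3K^2}{t^3}.
\end{equation}

The three-site approximation is the first order in the concentration of centers, in which the zeros are counted for one center at a time. For real $F$ we have $Z(F)>0$, so a zero occurs when $\varepsilon_j=-\Gamma w_F(s_j,\bx_j)$. Introduce
\[
\psi(w)=\int_0^{\Gamma w}g(\varepsilon)\,d\varepsilon .
\]
This function is convex, and $0<\psi(w)\le g_0\Gamma w$ for $w>0$. The number of zeros in an interval of $F$, integrated over $\varepsilon_j$ with the weight $g$, is the total variation of $\psi(w_F)$ on that interval. Since $\partial_Fw_F=wm$ at $F=0$, where
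\[
m(s,\bx)=\langle\Phi\,|\,\bX_s=\bx\rangle-\langle\Phi\rangle ,
\]
we obtain
\begin{equation}\label{K}
K=2\pi\int_0^tk(s)\,ds,\qquad
k(s)=\E\int|\partial_F\psi(w_F)|\,d\bx=\Gamma\,\E\int g(\Gamma w)\,w\,|m|\,d\bx .
\end{equation}
By Eq.~(\ref{tilt}) the middle expression does not depend on $F$. From now on $K$ means this first-order coefficient. The mean number of centers that can reverse the sign of the amplitude is $\E\iint\psi(w)\,d\bx\,ds\le g_0\Gamma t$, so the approximation is appropriate for $g_0\Gamma t\ll1$.

As a check, put $V=0$. Then $w$ is Gaussian with variance $\sigma^2$, and $m=tx/2$. For the Mott law Eq.~(\ref{K}) gives
\begin{equation}\label{K0}
K_0=\frac{(2\pi)^{3/2}}{16}\,g_0\Gamma\,t^{5/2}.
\end{equation}
With a Coulomb gap and large $t$, it gives $K_0\simeq g_0\Gamma^2t^2/2E_C$ in 2D. In 3D we have $k\propto t\sigma^{-3}$ for $\sigma^2\gg\Gamma/E_C$, so the ends of the hop dominate and $K_0\propto t$. These are the three exponents of Ref.~\cite{AKSS}.

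\section{Negative magnetoresistance in 3D}

We begin with two estimates that hold in both dimensions. Below, $c$ and $C$ denote positive constants independent of $t$ and $s$.

Since $g\le g_0$ and $m$ is a conditional average of $\Phi-\langle\Phi\rangle$,
\begin{equation}\label{up}
k(s)\le g_0\Gamma\,\E\big\langle|\Phi-\langle\Phi\rangle|\big\rangle .
\end{equation}
The sum rule (\ref{sum}) bounds the right-hand side by $g_0\Gamma A^{1/2}$, and hence
\begin{equation}\label{up52}
K\le\frac{\pi}{\sqrt3}\,g_0\Gamma\,t^{5/2}.
\end{equation}
Thus no potential of the form (\ref{corr}) can raise the slope above $1.85$ times the value (\ref{K0}).

For the lower estimate we need to know how far the path wanders. Let $S$ be the standard deviation of $\ln Z(0)$. We use the standard link between wandering and fluctuations of $\ln Z$ (see, e.g., Ref.~\cite{Mejane}), in the following form. Jensen's inequality and the tilt symmetry give, for $\theta>0$,
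\[
\theta\langle X_s\rangle\le\ln\langle e^{\theta X_s}\rangle=\theta^2\sigma^2/2+\ln\tilde Z-\ln Z(0),
\]
where $\tilde Z$ has the same law as $Z(0)$. The root mean square of the positive part of $\langle X_s\rangle$ is therefore at most $\theta\sigma^2/2+2S/\theta$. At $\theta=2\sqrt S/\sigma$ this equals $2\sigma\sqrt S$. The negative part is treated in the same way. Adding the sum rule (\ref{sum}), we find
\begin{equation}\label{wander}
\E\langle X_s^2\rangle\le\sigma^2(1+8S).
\end{equation}
Put $L^2=8\sigma^2(1+8S)$. By Chebyshev's inequality, the mean weight of the paths with $|X_s|\ge L$ is at most $1/8$.

Now let $f(x)=x/L$ for $|x|<L$ and $f(x)=\mathrm{sign}\,x$ otherwise. Consider
\[
I(F)=\E\int f(x)\,\psi(w_F)\,d\bx .
\]
Since $|f|\le1$, Eq.~(\ref{K}) gives $|I(F)-I(0)|\le k(s)|F|$. On the other hand, Eq.~(\ref{tilt}) gives $I(F)=\E\int f(x+Fq)\psi(w)\,d\bx$. Differentiating the last expression at $F=0$, we obtain
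\begin{equation}\label{low}
k(s)\ge\frac qL\,\E\int_{|x|<L}\psi(w)\,d\bx,\qquad \frac qL=\frac{t\sigma}{\sqrt{32(1+8S)}} .
\end{equation}
In other words, the force displaces the path at the mean rate $q$, and this cannot happen unless the density $w$ changes.

For the Mott law $\psi=g_0\Gamma w$, and the average in Eq.~(\ref{low}) is at least $7g_0\Gamma/8$. With a Coulomb gap we must also know that $w$ is not spread thinly. We call the path \emph{pinned} if there is a length $\ell$, independent of $t$, such that for large $t$
\begin{equation}\label{pin}
\mu(s)\equiv\E\max_{\mathbf y}\int_{|\bx-\mathbf y|\le\ell}w\,d\bx\ge\frac14
\end{equation}
on a set of $s$ of length at least $t/3$. For such $s$, the part of the maximizing ball that lies in $|x|<L$ carries a mean weight of at least $1/8$. Let $v$ be the volume of the ball. We apply Jensen's inequality to $\psi$, first over the ball and then over the disorder. It shows that the average in Eq.~(\ref{low}) is at least $v\,\psi(1/(8v))>0$.

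Any set of $s$ of length $t/3$ contains a part of length $t/6$ on which $\sigma^2\ge t/24$. Therefore
\begin{equation}\label{lowK}
K\ge\frac{c\,t^{5/2}}{\sqrt{1+8S}} .
\end{equation}
This holds always for the Mott law, and it holds in the Coulomb gap regime whenever the path is pinned.

Let us apply these estimates in 3D. Take $\mathcal C=\beta^2Q(\bx)$, where $Q$ is a fixed smooth correlation function with $Q(0)=1$ that vanishes for $|\bx|>\ell$. The Gaussian Poincar\'e inequality gives
\[
S^2\le\beta^2\int_0^t\E\langle Q(\bX_s-\bX_s')\rangle\,ds\le\beta^2t .
\]

It remains to show that a strong potential pins the path. The function $\varphi(\beta)=\E\ln Z(0)$ is convex, and it is nonnegative by Jensen's inequality. Gaussian integration by parts gives
\begin{equation}\label{overlap}
\beta^2\Big[t-\int_0^t\E\langle Q(\bX_s-\bX_s')\rangle\,ds\Big]=\beta\varphi'(\beta)\le\varphi(2\beta)-\varphi(\beta)\le\varphi(2\beta).
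\end{equation}
Let $Z_{\rm free}$ be the partition function with a free end. It is a Gaussian average, over the end point, of quantities that have the law of $Z(0)$, as a linear shear shows. Hence $\varphi\le\E\ln Z_{\rm free}$. Cadel, Tindel and Viens (\cite{CTV}, Theorem 1.1) proved for smooth $Q$ that $\lim_{t\to\infty}t^{-1}\E\ln Z_{\rm free}\le C\beta^{3/2}$ when $\beta\ge1$, with $C$ independent of $\beta$.

So, for $\beta$ above a threshold $\beta_1$ and for large $t$, the right-hand side of Eq.~(\ref{overlap}) is below $\beta^2t/2$. Since $\E\langle Q(\bX_s-\bX_s')\rangle\le\mu(s)$, the mean of $\mu$ over $s$ is at least $1/2$. As $\mu\le1$, the inequality $\mu\ge1/4$ holds on at least one third of the hop, and the path is pinned.

Combining Eqs.~(\ref{up52}) and (\ref{lowK}), we arrive at
\begin{equation}\label{3D}
c\,t^{9/4}\le K\le C\,t^{5/2}\qquad(t\ \text{large}).
\end{equation}
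This holds at any $\beta$ for the Mott law, and at $\beta>\beta_1$ in the Coulomb gap regime. The same proof applies to a smooth potential in 2D.

For the 3D Coulomb gap the change is qualitative. At $V=0$ the ratio $K^2/t^3$ decreases as $1/t$. In a strong potential, Eqs.~(\ref{depth}) and (\ref{3D}) show that the depth of the minimum is at least $c\,t^{3/2}$.

\section{Negative magnetoresistance in 2D}

In 2D we take a white-noise potential, $\mathcal C(x)=\Delta\,\delta(x)$. The path measure is then the continuum directed random polymer \cite{AKQ}. Its normalization does not depend on the field and drops out of Eq.~(\ref{K}). The substitution $s\to\Delta^2s$, $x\to\Delta x$ sets $\Delta=1$, and we restore $\Delta$ at the end.

Let $h(x)$ be the logarithm of the zero-field propagator from the origin to the point $(u,x)$. The function $\eta(x)=h(x)+x^2/2u+u/24$ is stationary in $x$ \cite{ACQ}. We shall use three published results.

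(i) For $u\ge1$,
\[
\E\max_{0\le x\le u^{2/3}}\eta(x)^2\le Cu^{2/3}.
\]
Indeed, both $u^{-1/3}|\eta(0)|$ and $u^{-1/3}\max_{0\le x\le u^{2/3}}|\eta(x)-\eta(0)|$ exceed a large value $y$ with probability at most $\exp(-cy^{3/2})$, uniformly in $u\ge1$. See Ref.~\cite{CG} for the first quantity and Theorem 1.3 of Ref.~\cite{CGH} for the second.

(ii) There is a continuous random function $h_2$ with the following Gibbs property \cite{CH}. Fix $h_2$ and the values of $h$ outside an interval. Then $h$ inside the interval is a Brownian bridge of unit diffusion constant, reweighted by $W=\exp(-\int e^{h_2-h}dx)$.

(iii) Fix $p\in(0,1)$ and center the density $w(pt,\cdot)$ at its maximum. As $t\to\infty$ it converges in law, uniformly on bounded intervals, to a random probability density whose law does not depend on $p$ (\cite{DZ}, Theorem 1.1).

The lower estimate follows at once. By (iii) we can choose $\ell$ so that $\liminf\mu(pt)\ge1/2$ for every $p$. The fraction of the hop on which $\mu\ge1/4$ then tends to one, so the path is pinned. By (i), $S\le Ct^{1/3}$. Equations (\ref{lowK}) and (\ref{wander}) give
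\begin{equation}\label{low73}
K\ge c\,t^{7/3},\qquad \E\langle X_s^2\rangle\le Ct^{4/3}.
\end{equation}

For the upper estimate the sum rule is not enough, because it is dominated by rare configurations of the potential. We shall show instead that for all $s$ and $t\ge2$,
\begin{equation}\label{D}
\E\langle|X_s-X_s'|\rangle\le Ct^{1/3}.
\end{equation}
This order of magnitude is expected from the droplet picture \cite{HF}; for a related rigorous result on the end points of two paths, see Ref.~\cite{DGL}.

Reversing the hop if necessary, we may assume $u=s\ge t/2$. Then
\[
w(x)=\frac{e^{h(x)+\tilde h(x)}}{\int e^{h+\tilde h}\,dy},
\]
where $\tilde h$ belongs to the rest of the hop and is independent of $h$ and $h_2$. Put $\lambda=u^{2/3}$ and take an interval $[\alpha,\alpha+\lambda]$. On it, let $\xi_\alpha$ be $h$ minus its linear interpolation between the end points, and let
\[
G_\alpha(x,y)=(x-\alpha)(\alpha+\lambda-y)/\lambda\qquad(x\le y)
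\]
be the symmetric covariance of the Brownian bridge. Both functions are set to zero outside the interval.

We fix $h_2$, $\tilde h$ and the exterior values of $h$. By (ii), the average of $\xi_\alpha(x)w(x)$ is then a Gaussian integral with the weight $W$, and we integrate it by parts. The derivatives are
\[
\frac{\delta w(x)}{\delta\xi_\alpha(y)}=w(x)[\delta(x-y)-w(y)],\qquad
\frac{\delta W}{\delta\xi_\alpha(y)}=We^{h_2(y)-h(y)}\ge0 .
\]
Since $G_\alpha\ge0$, the term with the second of these derivatives is nonnegative and can be dropped. Integrating over $x$ and averaging over the remaining variables, we get
\begin{equation}\label{ibp}
\E\langle\xi_\alpha(X_s)\rangle\ge\E\langle G_\alpha(X_s,X_s)-G_\alpha(X_s,X_s')\rangle .
\end{equation}

Next we integrate Eq.~(\ref{ibp}) over $\alpha$ and divide by $\lambda$. With $r=|x-y|$, direct integration gives $\lambda^{-1}\int G_\alpha(x,y)\,d\alpha=(\lambda/6)(1-r/\lambda)^3$ for $r\le\lambda$, and zero for $r>\lambda$. The difference between its values at $0$ and at $r$ is at least $\min(r,\lambda)/6$. Hence
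\begin{equation}\label{min}
\frac16\,\E\big\langle\min(|X_s-X_s'|,\lambda)\big\rangle\le\E\Big\langle\frac1\lambda\int|\xi_\alpha(X_s)|\,d\alpha\Big\rangle .
\end{equation}

To estimate the right-hand side, let $\Lambda=\sup_y|\eta(y)|/(1+|y|/\lambda)$. We divide the axis into the intervals $[j\lambda,(j+1)\lambda]$ and use stationarity and (i):
\[
\E\Lambda^2\le Cu^{2/3}\sum_{j=-\infty}^{\infty}\frac1{\max(1,j^2)}\le Cu^{2/3}.
\]
The values of $\alpha$ for which the interval contains a given $x$ form a set of length $\lambda$. For each of them,
\[
|\xi_\alpha(x)|\le2\Lambda\,(2+|x|/\lambda)+\lambda^2/8u ,
\]
where the last term comes from the parabola $x^2/2u$. By the Cauchy--Schwarz inequality and Eq.~(\ref{low73}), the right-hand side of Eq.~(\ref{min}) is at most
\[
2\,(\E\Lambda^2)^{1/2}\Big[2+\frac{(\E\langle X_s^2\rangle)^{1/2}}{\lambda}\Big]+\frac{\lambda^2}{8u}\le Ct^{1/3}.
\]

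Finally, $r\le\min(r,\lambda)+r^2/4\lambda$ for every $r\ge0$. By the sum rule, $\E\langle(X_s-X_s')^2\rangle=2\sigma^2\le t/2$. The second term therefore contributes at most $t/8\lambda\le Ct^{1/3}$, and Eq.~(\ref{D}) is proved.

It follows that
\[
\E\big\langle|\Phi-\langle\Phi\rangle|\big\rangle\le\int_0^t\E\langle|X_s-X_s'|\rangle\,ds\le Ct^{4/3},
\]
and Eqs.~(\ref{K}) and (\ref{up}) give $K\le Cg_0\Gamma t^{7/3}$.

Under the rescaling, $ds$ in Eq.~(\ref{K}) supplies a factor $\Delta^{-2}$ and $m$ supplies a factor $\Delta^{-3}$. Restoring them, we obtain our main result: for large $\Delta^2t$,
\begin{equation}\label{main}
c\,g_0\Gamma\,\Delta^{-1/3}\Big(\frac{r_h}{a}\Big)^{7/3}\le K\le C\,g_0\Gamma\,\Delta^{-1/3}\Big(\frac{r_h}{a}\Big)^{7/3}.
\end{equation}
Here $C$ is a numerical constant. So is $c$ for the Mott law, while with a Coulomb gap $c$ depends only on $E_C/\Gamma\Delta$. For the Mott law the potential suppresses the slope by a factor of order $(\Delta^2t)^{-1/6}$. For the Coulomb gap it enhances the slope by a factor proportional to $t^{1/3}$.

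\section{Spin effects for acceptor states}

Let us combine Eq.~(\ref{main}) with the known spin mechanisms. This section uses the customary parabolic approximation for $R(H)$, and its conclusions are estimates.

A center contributes to the linear term only when the direct and scattered paths lead to the same spin state. This multiplies $K$ by a factor $P$ that does not depend on $r_h$. For fixed random spins of acceptors, with four projections, $P=1/4$ \cite{AKSS}. If free spins fluctuate faster than the hopping occurs, $P$ is the fraction of frozen spins \cite{SK}. We take $P$ to be independent of temperature. With $t\propto T^{-1/3}$ for the Mott law and $t\propto T^{-1/2}$ for the Efros--Shklovskii (ES) law, the 2D slope becomes
\begin{equation}
PK\propto T^{-7/9}\quad(\text{Mott}),\qquad PK\propto T^{-7/6}\quad(\text{ES}).
\end{equation}
The corresponding laws at $V=0$ are $T^{-5/6}$ and $T^{-1}$.

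If both Hubbard bands are present at the Fermi level, spin alignment adds a positive term $A_sb^2$ with $A_s\propto T^{-2}$ \cite{Kamimura,Matveev,AKSS}. We neglect the quadratic terms that are proportional to the concentration of scatterers. The depth of the minimum is then
\begin{equation}
\ln\frac{R(0)}{R_{\min}}\simeq\frac{(PK)^2}{4\,(t^3/12+A_s)} .
\end{equation}
When shrinkage dominates, the depth is proportional to $T^{-5/9}$ (Mott) or $T^{-5/6}$ (ES). When the spin term dominates, it is proportional to $T^{4/9}$ (Mott) or $T^{-1/3}$ (ES). Of these four cases, only the Mott law with a dominant spin term gives a minimum that becomes shallower on cooling.

\section{Discussion}

Table~\ref{tab} compares the exponents obtained here with those for the averaged potential.

\begin{table}[h]
\caption{Exponent of $r_h$ in the slope of the NMR.\label{tab}}
\begin{tabular}{lcc}
\hline
Regime & Ref.~\cite{AKSS} and $V=0$ & Fluctuating potential\\
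\hline
2D, Mott law & $5/2$ & $7/3$\\
2D, Coulomb gap & $2$ & $7/3$\\
3D, Mott law & $5/2$ & between $9/4$ and $5/2$\\
3D, Coulomb gap & $1$ & between $9/4$ and $5/2$ (for $\beta>\beta_1$)\\
\hline
\end{tabular}
\end{table}

The exponent $7/3$ has a simple interpretation in the droplet picture \cite{HF}. A hop offers a number of positions for the scatterer that is proportional to $t$. A second path of comparable weight, enclosing an area $t^{5/3}$ with the first, exists with probability of order $t^{-1/3}$. The product of these factors is $t^{7/3}$.

The Coulomb gap does not affect the exponent because the path is pinned. Without the potential, the density $w$ spreads as the hop becomes longer, and the resonant energy $\Gamma w$ sinks into the gap. With the potential, $w$ stays concentrated in a channel of fixed width, and this energy stays finite.

The last point bears on the 3D experiments discussed in Ref.~\cite{AKSS}, where the NMR decreases on cooling in the Coulomb gap regime. Charged centers at a distance $r_c\gg a$ from each other give $U/E_B\sim a/r_c$. The strength of the potential on its own correlation length is then $\beta^2\ell^2\sim(U/E_B)^2(r_c/a)^3\sim r_c/a$. This estimate places such samples on the strong-potential side, where Eq.~(\ref{3D}) predicts a deepening of the minimum for long hops. Within the present model, the observed decrease would have to come from hops too short to be pinned or from spin effects.

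The results have the following limits. Equations (\ref{3D}) and (\ref{main}) concern the first order in the concentration of resonant centers. In 2D, Eq.~(\ref{main}) thus describes the range $\Delta^{-2}\ll r_h/a\ll(g_0\Gamma)^{-1}$. This range is wide when the states near the Fermi level are much rarer than the centers that create the potential. Longer hops belong to the many-scatterer regime of Refs.~\cite{IS,BLS}, where Eq.~(\ref{exact}) still applies but we have not evaluated $\rho$. We have not treated unscreened Coulomb tails, or correlations between the potential and the energies of the centers. The exact 3D exponent remains undetermined, and no fit to experimental data has been attempted.

\section{Conclusions}

We have treated the background random potential in the theory of interference magnetoresistance without averaging it in the tunneling exponent. The slope of the linear NMR is given exactly by the density of sign changes of the amplitude under a transverse force. In the three-site approximation it grows as $r_h^{7/3}$ in a 2D white-noise potential, for both the Mott and the Efros--Shklovskii laws. In 3D it grows at least as fast as $r_h^{9/4}$ and at most as fast as $r_h^{5/2}$, and a strong potential extends these bounds to the Coulomb gap regime. The random potential therefore changes the temperature exponents of the NMR: it weakens the effect for 2D Mott hopping and strengthens it in the Coulomb gap regime.

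\end{document}
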